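\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Grass}
\DeclareMathOperator{\im}{image}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Short proofs of the node splitting theorems for representation varieties}
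\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinser and L\H{o}rincz showed that splitting a node of an algebra preserves
normality and rational singularities of equivariant subvarieties of
representation varieties, and they determined its effect on defining ideals.
We give short proofs of both theorems in their full generality. The ideals are
found by writing one inner product as a sum of nonnegative terms and then
performing row and column operations. The singularities are controlled by a
single complete intersection with a small resolution. Neither proof uses
Kempf's collapsing theorem, Bott's theorem, or any decomposition of Schur
functors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivation}
We work over an algebraically closed field $\kk$ of characteristic $0$. Let
$A=\kk Q/I$ be the path algebra of a finite quiver modulo an ideal contained in
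the span of the paths of length at least $2$. A vertex $x$ is a \emph{node} of
$A$ if $I$ contains every path having $x$ as an interior vertex. Following
Mart\'inez-Villa \cite{MV80}, one can then separate $x$ into a sink $x_h$ and a
source $x_t$, which produces a simpler algebra $A^x$.

Kinser and L\H{o}rincz \cite{KL22} discovered that this operation controls both
the singularities and the equations of subvarieties of the representation
varieties $\rep_A(\bd)$. Their results apply in particular to all radical
square zero algebras, and so include the classical varieties of complexes.
Their proofs go through the cohomology of homogeneous bundles on Grassmannians.
The aim of this paper is to obtain the same results by direct arguments with
matrices.

\subsection{Statement of main results}\label{sec:results}
Fix a node $x$ of $A$ and a dimension vector $\bd$. Let $X_\alpha$ be the
generic $\bd(h\alpha)\times\bd(t\alpha)$ matrix attached to an arrow $\alpha$.
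Let $H_x$ be the block row formed by the $X_\alpha$ with head $x$, and $T_x$
the block column formed by the $X_\alpha$ with tail $x$. A loop at $x$ appears
in both.

Let $C\subset\rep_A(\bd)$ be an irreducible closed $GL(\bd)$-stable subvariety,
and let $r$ be the generic rank of $H_x$ on $C$. Define a dimension vector
$\be$ for $A^x$ by $\be(x_h)=r$, $\be(x_t)=\bd(x)-r$, and $\be=\bd$ elsewhere.
Padding matrices with zeros embeds $\rep_{A^x}(\be)$ in $\rep_A(\bd)$, and
\[
C^x=C\cap\rep_{A^x}(\be)
\]
is the irreducible variety that corresponds to $C$ under node splitting
(Proposition~\ref{prop:bijection}). The following are Theorems 1.2 and 1.3
of \cite{KL22}.

\begin{theorem}\label{thm:mainsing}
If one of the varieties $C$ and $C^x$ is normal, then so is the other. The same
holds for the property of having rational singularities.
\end{theorem}

In the next statement a polynomial on $\rep_{Q^x}(\be)$ is read as a polynomial
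in the corresponding entries of the $X_\alpha$.

\begin{theorem}\label{thm:maindef}
Suppose that $\cP$ generates the ideal of $C^x$ in $\kk[\rep_{Q^x}(\be)]$. Then
the prime ideal of $C$ in $\kk[\rep_Q(\bd)]$ is generated by:
\begin{enumerate}
\item the minors of $H_x$ of size $r+1$;
\item the minors of $T_x$ of size $\bd(x)-r+1$;
\item the entries of the product $T_xH_x$;
\item the traces $\tr X_\gamma$ of the loops $\gamma$ at $x$;
\item the $GL(\bd(x))$-translates of the elements of $\cP$.
\end{enumerate}
\end{theorem}

We also prove the more general forms \cite[Theorems 4.1 and 4.12]{KL22}, which
have no hypothesis on the generic rank and, in the case of the ideals, no
irreducibility hypothesis. These are Theorems~\ref{thm:sing}
and~\ref{thm:ideal} below.

For Theorem~\ref{thm:mainsing}, we factor the maps at $x$ through a complex
$\kk^r\to\kk^{\bd(x)}\to\kk^{\bd(x)-r}$. If $Z$ is the variety of these
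complexes, we obtain inclusions
\[
\kk[C^x]\ \subset\ \kk[C]\ \subset\ \kk[Z\times C^x]
\]
in which each ring is a direct summand of the next. Boutot's theorem then gives
both directions.

For Theorem~\ref{thm:maindef}, it is enough to treat polynomials invariant
under conjugation by unitriangular matrices at $x$. We show that, modulo (3)
and (4), such a polynomial is invariant under left and right multiplication by
these matrices \emph{separately}. Modulo (1) and (2), Gaussian elimination then
turns it into a polynomial on $\rep_{Q^x}(\be)$. This argument does not depend
on Theorem~\ref{thm:mainsing}.

\subsection{Relation to existing literature}
The statements above are due to Kinser and L\H{o}rincz, and only the proofs are
offered as new. Earlier special cases include results on varieties of complexes
\cite{Kem75,DS81} and on square zero matrices \cite{KP79,Str87,Wey89}. The
results that we quote without proof are standard, and are collected in
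Sections~\ref{sec:ratsing} and~\ref{sec:invariant}.

\smallskip

\textit{Singularities:} In \cite{KL22}, one direction of
Theorem~\ref{thm:mainsing} is deduced from Kempf's collapsing theorem
\cite{Kem76}, and the other from a direct summand property and Boutot's
theorem. We keep the latter argument. L\H{o}rincz \cite{Lor23} extended Kempf's
theorem by means of invariants of unipotent groups. In the version of his
argument given by Braun, Greb, Langlois and Moraga \cite[\S7.4]{BGLM24}, the
singularities of a collapsing descend along a reductive quotient from those of
$\Spec\kk[G]^{U_P}$, where $U_P$ is the unipotent radical of a parabolic
subgroup; the singularities of that variety are supplied by general theory.
This is the closest precedent for our proof. We replace $\Spec\kk[G]^{U_P}$ by
an explicit complete intersection $Z$, an idea taken from the work of Kraft and
Procesi on nilpotent orbits \cite{KP79}. That $Z$ has rational singularities is
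a case of \cite{Kem75}, but we prove it directly.

\smallskip

\textit{Defining equations:} The larger simplification is here. The proof of
Theorem~\ref{thm:maindef} in \cite{KL22} first treats a quiver with three
vertices and any number of loops \cite[Proposition 4.4]{KL22}. It compares two
Koszul complexes through spectral sequences, using Bott's theorem, the Cauchy
and Littlewood--Richardson formulas, and the theorem on rational singularities.
A relative theorem from \cite{Lor23} then gives the general case.
Section~\ref{sec:ideals} replaces all of these steps, although we share with
\cite{Lor23} the reduction to unipotent invariants.

The main step, Lemma~\ref{lem:separate}, has classical antecedents in Weyl's
traceless tensors \cite{Weyl39} and in the harmonic polynomials of Kashiwara
and Vergne \cite{KV78}, which correspond to the case without loops. The
operator in its proof is the cross term of a Casimir operator, as in Kostant's
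proof that highest weight orbits are cut out by quadrics (see also
\cite{Lic82}). We know of no earlier application of this argument to the ideals
of Theorem~\ref{thm:maindef}.

\section{Background}

\subsection{Quivers and node splitting}
Write $t\alpha$ and $h\alpha$ for the tail and head of an arrow $\alpha$. The
quiver $Q^x$ has the same arrows as $Q$, but $x$ is replaced by $x_h$ wherever
it occurs as a head and by $x_t$ wherever it occurs as a tail. Thus a loop at
$x$ becomes an arrow $x_t\to x_h$. The paths of positive length in $Q^x$ are
those paths of $Q$ that do not have $x$ as an interior vertex. We let $I^x$ be
the intersection of $I$ with their span, and put $A^x=\kk Q^x/I^x$. Because $x$
is a node, $I$ is the direct sum of $I^x$ and the span of the paths having $x$
as an interior vertex.

\subsection{Representation varieties}
Varieties are reduced, but need not be irreducible. The group
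$GL(\bd)=\prod_y GL(\bd(y))$ acts on the affine space
\[
\rep_Q(\bd)=\prod_\alpha \Mat(\bd(h\alpha),\bd(t\alpha))
\]
by $(g\cdot N)_\alpha=g_{h\alpha}N_\alpha g_{t\alpha}^{-1}$. The points
annihilated by $I$ form the closed stable subvariety $\rep_A(\bd)$.

\subsection{Rational singularities}\label{sec:ratsing}
An irreducible variety $Y$ has \emph{rational singularities} if it is normal
and $R^i\pi_*\cO_{\widetilde Y}=0$ for all $i>0$, where
$\pi\colon\widetilde Y\to Y$ is one (equivalently, any) resolution of
singularities. Normality and rational singularities both pass to products, the
latter by the K\"unneth formula. We also use the following.
\begin{enumerate}
\item[(R1)] (Grauert--Riemenschneider \cite{GR70}.) Every resolution of
singularities $\pi\colon\widetilde Y\to Y$ satisfies
$R^i\pi_*\omega_{\widetilde Y}=0$ for $i>0$.
\item[(R2)] Let $B\subset B'$ be finitely generated $\kk$-domains, with $B$ a
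direct summand of $B'$ as a $B$-module. If $B'$ is normal then so is $B$, since
$B=B'\cap\operatorname{Frac}B$. If $\Spec B'$ has rational singularities then
so does $\Spec B$ (Boutot \cite{Bou87}).
\end{enumerate}

\subsection{Invariant theory}\label{sec:invariant}
Let $U\subset GL(d)$ be the group of lower unitriangular matrices. We need
three textbook facts.
\begin{enumerate}
\item[(I1)] A rational $GL(d)$-module is spanned by the $GL(d)$-translates of
its $U$-invariant vectors. Indeed, it is a sum of simple modules, and each of
these contains a nonzero $U$-invariant.
\item[(I2)] If a reductive group $L$ acts on an affine variety $Y$, then
$\kk[Y]^L$ is finitely generated and is a direct summand of $\kk[Y]$ as a
$\kk[Y]^L$-module, and $Y\to\Spec\kk[Y]^L$ is surjective.
\item[(I3)] The minors of a given positive size of a matrix of distinct
variables generate a prime ideal \cite{BV88}.
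\end{enumerate}

\section{Node splitting and complexes}

Fix $\bd$, put $d=\bd(x)$, and write $d=r+s$ with arbitrary integers
$r,s\geq0$. Let $\be$ be as in Section~\ref{sec:results}, and set
\[
W=\rep_Q(\bd),\qquad V=\rep_{Q^x}(\be),\qquad G=GL(d),\qquad
L=GL(r)\times GL(s).
\]
Here $G$ acts on $W$ at $x$, and $L$ acts on $V$ at $x_h$ and $x_t$. We
abbreviate $H=H_x$ and $T=T_x$.

\subsection{Factoring through the node}
Let $M=(M_\alpha)$ be a family of matrices indexed by the arrows of $Q$. For
matrices $a,b$ of compatible sizes, let $aMb$ be the family obtained by
multiplying $M_\alpha$ on the left by $a$ if $h\alpha=x$, and on the right by
$b$ if $t\alpha=x$. Both multiplications are applied to a loop at $x$. Then
$a'(aMb)b'=(a'a)M(bb')$, and the actions of $G$ and $L$ are
$g\cdot N=gNg^{-1}$ and $(g_1,g_2)\cdot M=g_1Mg_2^{-1}$. Put
\[
a_0=\begin{bmatrix}1_r\\0\end{bmatrix}\in\Mat(d,r),\qquad
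b_0=\begin{bmatrix}0&1_s\end{bmatrix}\in\Mat(s,d),
\]
and define
\[
\iota\colon V\to W,\quad M\mapsto a_0Mb_0,\qquad\qquad
p\colon W\to V,\quad N\mapsto a_0^\tp N b_0^\tp .
\]
The map $\iota$ pads matrices with zeros, $p$ extracts the corresponding
blocks, and $p\iota$ is the identity. We regard $V$ as a subspace of $W$
through $\iota$, and $\kk[V]$ as a subring of $\kk[W]$ through $p^*$. Writing
$\kk^r=\im a_0=\ker b_0$, we have
\begin{equation}\label{eq:V}
V=\{N\in W\mid \im H(N)\subset\kk^r\subset\ker T(N)\}.
\end{equation}
A path with $x$ as an interior vertex acts on $\iota(M)$ by zero, since
$b_0a_0=0$. Any other path of positive length acts as it does on $M$, up to
padding. Hence $\rep_{A^x}(\be)=\rep_A(\bd)\cap V$.

We now let the pair $(a_0,b_0)$ vary in
\[
Z=\{(a,b)\in\Mat(d,r)\times\Mat(s,d)\mid ba=0\}.
\]
The groups $G$ and $L$ have commuting actions on $Z\times V$, given by
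\[
g\cdot(a,b,M)=(ga,\,bg^{-1},\,M),\qquad
(g_1,g_2)\cdot(a,b,M)=(ag_1^{-1},\,g_2b,\,g_1Mg_2^{-1}).
\]
The map
\[
\mu\colon Z\times V\to W,\qquad (a,b,M)\mapsto aMb,
\]
is $G$-equivariant and $L$-invariant.

\begin{lemma}\label{lem:retract}
Let $Y\subset V$ be closed and $L$-stable. Then $\mu(Z\times Y)=G\cdot Y$ and
$p(G\cdot Y)=Y$. In particular $(G\cdot Y)\cap V=Y$.
\end{lemma}

\begin{proof}
Let $M\in Y$. We have $\phi M\psi\in Y$ for all invertible $\phi\in\Mat(r,r)$
and $\psi\in\Mat(s,s)$, and hence for all $\phi$ and $\psi$, because $Y$ is
closed.

If $(a,b)\in Z$, some $r$-dimensional subspace lies between $\im a$ and
$\ker b$. Write it as $g(\kk^r)$ with $g\in G$. Then $a=ga_0\phi$ and
$b=\psi b_0g^{-1}$ for some $\phi,\psi$, so
$aMb=g\cdot\iota(\phi M\psi)\in G\cdot Y$. Conversely,
$g\cdot\iota(M)=\mu(ga_0,b_0g^{-1},M)$. Finally,
$p(aMb)=(a_0^\tp a)M(bb_0^\tp)\in Y$, and $p$ is the identity on $V$.
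\end{proof}

\begin{lemma}\label{lem:Z}
The variety $Z$ is irreducible and normal, and has rational singularities.
\end{lemma}

\begin{proof}
Consider
\[
\widetilde Z=\{(a,b,R)\in Z\times\Gr(r,\kk^d)\mid \im a\subset R\subset\ker b\}.
\]
This is a vector bundle over the Grassmannian with fiber
$\Hom(\kk^r,R)\times\Hom(\kk^d/R,\kk^s)$, so it is smooth and irreducible of
dimension $rs+r^2+s^2=d^2-rs$. The projection $\pi\colon\widetilde Z\to Z$ is
proper and surjective. Thus $Z$ is irreducible, and the $rs$ equations $ba=0$
in $d^2$ variables define a complete intersection scheme of dimension $d^2-rs$.

Let $Z^\circ\subset Z$ be the open set where $a$ is injective or $b$ is
surjective. There the differential $(\dot a,\dot b)\mapsto b\dot a+\dot ba$ of
the equations is surjective. So the scheme is smooth along $Z^\circ$, with
trivial normal bundle and therefore trivial canonical bundle. The map $\pi$ is
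an isomorphism over $Z^\circ$, the inverse being given by $R=\im a$ or
$R=\ker b$.

The complement of $\pi^{-1}(Z^\circ)$ is the locus where the maps $\kk^r\to R$
and $\kk^d/R\to\kk^s$ both have determinant zero. It has codimension at least
$2$ in $\widetilde Z$. Hence $Z\setminus Z^\circ$ has codimension at least $2$
in $Z$, and the complete intersection is normal by Serre's criterion. Moreover,
$\omega_{\widetilde Z}$ is trivial away from codimension $2$, so it is trivial.
By (R1), $R^i\pi_*\cO_{\widetilde Z}\cong R^i\pi_*\omega_{\widetilde Z}=0$ for
$i>0$.
\end{proof}

\subsection{Passage to closed subvarieties}

\begin{proposition}\label{prop:quotient}
Let $Y\subset V$ be closed and $L$-stable. Then $G\cdot Y$ is closed in $W$,
and $\mu$ induces an isomorphism $\kk[G\cdot Y]\cong\kk[Z\times Y]^L$.
\end{proposition}

\begin{proof}
We show that the $G$-equivariant map $\mu^*\colon\kk[W]\to\kk[Z\times Y]^L$ is
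surjective. By (I1), it suffices to find a preimage of a $U$-invariant
$f\in\kk[Z\times Y]^L$. Choose $f_0\in\kk[V]$ with $f_0(M)=f(a_0,b_0,M)$ for
all $M\in Y$.

For $(a,b)\in Z$, write
$a=\left[\begin{smallmatrix}a_1\\a_2\end{smallmatrix}\right]$ and
$b=\begin{bmatrix}b_1&b_2\end{bmatrix}$, with $a_1$ of size $r\times r$ and
$b_2$ of size $s\times s$. These two blocks are invertible on a nonempty open
subset of $Z$, which is dense because $Z$ is irreducible. On this subset, the
equation $b_1a_1+b_2a_2=0$ gives
\[
a=u\,a_0\,a_1,\qquad b=b_2\,b_0\,u^{-1},\qquad\text{where }
u=\begin{bmatrix}1_r&0\\a_2a_1^{-1}&1_s\end{bmatrix}\in U.
\]
Using invariance under $U$ and then under $L$, we find
\[
f(a,b,M)=f(a_0a_1,\,b_2b_0,\,M)=f(a_0,\,b_0,\,a_1Mb_2)=f_0(p(aMb)).
\]
By density, $f=\mu^*(f_0\circ p)$.

It follows that $\Spec\kk[Z\times Y]^L\to W$ is a closed embedding of a reduced
scheme. By (I2) and Lemma~\ref{lem:retract}, its image is
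$\mu(Z\times Y)=G\cdot Y$.
\end{proof}

This recovers the correspondence of \cite[\S3.2]{KL22}.

\begin{proposition}\label{prop:bijection}
The assignments $Y\mapsto G\cdot Y$ and $C\mapsto C^x=C\cap V$ are inverse
bijections between the irreducible closed $GL(\be)$-stable subvarieties
$Y\subset\rep_{A^x}(\be)$ on which $H$ has generic rank $r$, and the
irreducible closed $GL(\bd)$-stable subvarieties $C\subset\rep_A(\bd)$ on which
$H$ has generic rank $r$.
\end{proposition}

\begin{proof}
The action of $G$ preserves the rank of $H$. Given $Y$, the set $G\cdot Y$ is
irreducible and $GL(\bd)$-stable. It is closed by
Proposition~\ref{prop:quotient}, and meets $V$ in $Y$ by
Lemma~\ref{lem:retract}.

Given $C$, we have $\im H(N)\subset\ker T(N)$ for all $N\in C$, because $x$ is
a node. So $\dim\ker T(N)\geq r$ on a dense subset of $C$, and hence on all of
$C$. For each $N\in C$ there is therefore an $r$-dimensional subspace between
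$\im H(N)$ and $\ker T(N)$. By \eqref{eq:V}, some $G$-translate of $N$ lies in
$V$. Thus $C=G\cdot C^x$. The set $C^x$ is closed and $GL(\be)$-stable, and it
is irreducible since $C^x=p(C)$ by Lemma~\ref{lem:retract}.
\end{proof}

\section{Main results}

Since $C=G\cdot C^x$, Theorems~\ref{thm:mainsing} and~\ref{thm:maindef} are the
case $Y=C^x$ of the two theorems of this section.

\subsection{Singularities}

\begin{theorem}\label{thm:sing}
Let $Y\subset V$ be irreducible, closed and $L$-stable. Then $G\cdot Y$ is
normal exactly when $Y$ is, and $G\cdot Y$ has rational singularities exactly
when $Y$ does.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:retract} gives inclusions of domains
\[
\kk[Y]\xrightarrow{\ p^*\ }\kk[G\cdot Y]\xrightarrow{\ \mu^*\ }\kk[Z\times Y].
\]
Each ring is a direct summand of the next. The first inclusion is split by
restriction to $Y$, and the second splits by Proposition~\ref{prop:quotient}
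and (I2). By (R2), either property passes from $Z\times Y$ to $G\cdot Y$, and
from $G\cdot Y$ to $Y$. By Lemma~\ref{lem:Z}, it also passes from $Y$ to
$Z\times Y$.
\end{proof}

\begin{corollary}[{\cite[Corollary 1.4]{KL22}}]
If $I$ contains all paths of length $2$, then every irreducible component of
$\rep_A(\bd)$ has rational singularities.
\end{corollary}

\begin{proof}
Let $C$ be a component, and let $Y$ be a component of $\rep_{A^x}(\be)$
containing $C^x$. Then $G\cdot Y$ is an irreducible subset of $\rep_A(\bd)$
containing $C$. So $G\cdot Y=C$, and $C^x=Y$ is a component. Once every vertex
of $Q$ has been split, no relations remain, and the only component is an affine
space. Now apply Theorem~\ref{thm:mainsing} at each step.
\end{proof}

\subsection{Defining ideals}\label{sec:ideals}
Put $S=\kk[W]$. Let $J_0\subset S$ be the ideal generated by the polynomials
(3) and (4) of Theorem~\ref{thm:maindef}, and $J$ the ideal generated by
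(1)--(4). An element $g\in G$ fixes the traces, and replaces $H$ and $T$ by
$gHD$ and $D'Tg^{-1}$ for invertible block diagonal matrices $D,D'$. So $J_0$
and $J$ are $G$-stable. Also, $J$ vanishes on $V$ by \eqref{eq:V}, the loops
being strictly block upper triangular there.

\begin{lemma}\label{lem:separate}
Every $f\in S^U$ is congruent modulo $J_0$ to a polynomial $\varphi$ such that
\[
\varphi(uNu')=\varphi(N)\qquad\text{for all } u,u'\in U\text{ and }N\in W.
\]
\end{lemma}

\begin{proof}
For $1\leq i,j\leq d$, consider the row and column operators
\[
\rho_{ij}=\sum_c H_{ic}\pd{H_{jc}},\qquad
\kappa_{ij}=\sum_e T_{ei}\pd{T_{ej}},
\]
where $c$ indexes the columns of $H$ and $e$ the rows of $T$. If $E_{ij}$
denotes a matrix unit, they are the derivatives at $\tau=0$ of the
substitutions $N\mapsto(1+\tau E_{ji})N$ and $N\mapsto N(1+\tau E_{ij})$,
respectively. Left and right multiplication commute, so every $\rho$ commutes
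with every $\kappa$. The operators $\delta_{ij}=\rho_{ij}-\kappa_{ji}$
differentiate the action of $G$. Hence they preserve $J_0$, and $S^U$ is the
common kernel of the $\delta_{ij}$ with $i<j$.

We first compute $\Omega=\sum_{i,j}\rho_{ij}\kappa_{ij}$. The entries $H_{jc}$
and $T_{ei}$ are the same variable precisely when both are $(X_\gamma)_{ji}$
for a loop $\gamma$ at $x$. In that case $H_{ic}=(X_\gamma)_{ii}$ and
$T_{ej}=(X_\gamma)_{jj}$. The product rule therefore gives
\begin{equation}\label{eq:omega}
\Omega=\sum_{c,e}(TH)_{ec}\sum_j\pd{H_{jc}}\pd{T_{ej}}
\ +\ \sum_\gamma(\tr X_\gamma)\sum_j\pd{(X_\gamma)_{jj}}.
\end{equation}
In particular, $\Omega(S)\subset J_0$.

The $\delta_{ij}$ and the generators of $J_0$ have rational coefficients, and
the assertion is linear in $f$. So we may assume that $f$ has rational
coefficients, and work with polynomials over $\QQ$. Give these the positive
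definite Fischer inner product, in which distinct monomials are orthogonal and
$\prod y_k^{m_k}$ has squared norm $\prod m_k!$. Multiplication by a variable
$y$ is adjoint to $\partial/\partial y$, so
\[
\rho_{ij}^*=\rho_{ji},\qquad \kappa_{ij}^*=\kappa_{ji},\qquad
\delta_{ij}^*=\delta_{ji}.
\]
As $J_0$ is homogeneous, the polynomial ring is the direct sum
$J_0\oplus J_0^\perp$, and both summands are stable under all the
$\delta_{ij}$. Let $\varphi$ be the component of $f$ in $J_0^\perp$. Then
$\varphi\equiv f$ modulo $J_0$, and
\begin{equation}\label{eq:equal}
\rho_{ij}\varphi=\kappa_{ji}\varphi\qquad\text{for } i<j.
\end{equation}
For $i<j$, commutativity and \eqref{eq:equal} give
\[
\langle\varphi,\rho_{ij}\kappa_{ij}\varphi\rangle
=\langle\kappa_{ji}\varphi,\rho_{ij}\varphi\rangle=\|\rho_{ij}\varphi\|^2,
\qquad
\langle\varphi,\rho_{ji}\kappa_{ji}\varphi\rangle
=\langle\rho_{ij}\varphi,\kappa_{ji}\varphi\rangle=\|\rho_{ij}\varphi\|^2.
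\]
Since $\Omega\varphi\in J_0$ is orthogonal to $\varphi$, we obtain
\[
0=\langle\varphi,\Omega\varphi\rangle
=2\sum_{i<j}\|\rho_{ij}\varphi\|^2
+\sum_i\langle\varphi,\rho_{ii}\kappa_{ii}\varphi\rangle .
\]
The operator $\rho_{ii}\kappa_{ii}$ multiplies each monomial by a nonnegative
integer, so every term on the right is nonnegative. Hence
$\rho_{ij}\varphi=\kappa_{ji}\varphi=0$ for all $i<j$. This says that $\varphi$
is invariant under left and under right multiplication by the matrices
$1+\tau E_{ji}$ with $i<j$, and these generate $U$.
\end{proof}

\begin{proposition}\label{prop:reduce}
Every $f\in S^U$ is congruent modulo $J$ to an element of $\kk[V]$.
\end{proposition}

\begin{proof}
Replace $f$ by the polynomial $\varphi$ of Lemma~\ref{lem:separate}. Let
$\epsilon=a_0a_0^\tp$ and $\epsilon'=b_0^\tp b_0$ be the projections of $\kk^d$
onto the first $r$ and the last $s$ coordinates.

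The locus in $W$ where $H$ has rank at most $r$ is irreducible. At a general
point $N$ of this locus, the first $r$ rows of $H(N)$ span its row space.
Subtracting combinations of them from the later rows gives $u\in U$ with
$uN=\epsilon N$. So $\varphi(N)-\varphi(\epsilon N)$ vanishes on the whole
locus, and by (I3) it lies in the ideal generated by the minors (1).

The polynomial $\varphi(\epsilon N)$ is still invariant under right
multiplication by $U$, which adds multiples of later columns of $T$ to earlier
ones. At a general point $N$ of the locus where $T$ has rank at most $s$, the
last $s$ columns of $T(N)$ span its column space, so $Nu'=N\epsilon'$ for some
$u'\in U$. As before, $\varphi(\epsilon N)-\varphi(\epsilon N\epsilon')$ lies
in the ideal generated by the minors (2).

Finally, $\varphi(\epsilon N\epsilon')=(\varphi\circ\iota)(p(N))$ belongs to
$\kk[V]$.
\end{proof}

\begin{theorem}\label{thm:ideal}
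Let $Y\subset V$ be closed and $L$-stable, and let $\cP$ generate the radical
ideal of $Y$ in $\kk[V]$. Then the radical ideal of $G\cdot Y$ in $\kk[W]$ is
generated by the polynomials \textup{(1)--(5)} of Theorem~\ref{thm:maindef}.
\end{theorem}

\begin{proof}
Let $K$ be the ideal generated by $J$ and $G\cdot\cP$, and let $K'$ be the
radical ideal of $G\cdot Y$. Both are $G$-stable. We have $J\subset K'$ because
$J$ is $G$-stable and vanishes on $V$. We have $\cP\subset K'$ because
$p(G\cdot Y)=Y$, by Lemma~\ref{lem:retract}. Thus $K\subset K'$.

For the reverse inclusion, it suffices by (I1) to consider a $U$-invariant
$f\in K'$. By Proposition~\ref{prop:reduce}, $f\equiv f_0$ modulo $J$ for some
$f_0\in\kk[V]$. Since $f$ and $J$ vanish on $Y$, so does $f_0$. Therefore $f_0$
lies in the ideal generated by $\cP$, and $f\in K$.
\end{proof}

\begin{example}
Let $Q$ consist of one loop, with generic matrix $X$, and let $1\leq r\leq s$.
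Then $H=T=X$ and $V=\Mat(r,s)$, and $G\cdot V$ is the variety of square zero
matrices of rank at most $r$. Theorem~\ref{thm:ideal} says that its ideal is
generated by $\tr X$, the entries of $X^2$, and the minors of size $r+1$
(compare \cite{Str87,Wey89}). The trace cannot be omitted, being the only
linear generator. In the proof it arises from the first order term of
\eqref{eq:omega}, which is present because $H$ and $T$ share variables.
\end{example}

\end{document}
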